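\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\MC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\MG}{\mathcal{G}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\bxi}{{\boldsymbol{\xi}}}
\newcommand{\nnu}{{\boldsymbol{\nu}}}
\newcommand{\ttau}{{\boldsymbol{\tau}}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Gsh}{\Gamma_{\mathrm{shock}}}
\newcommand{\Gso}{\Gamma_{\mathrm{sonic}}}
\DeclareMathOperator{\dv}{div}
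\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[Nonexistence of one-shock solutions of the Lighthill problem]
{Nonexistence of One-Shock Solutions of the Lighthill Problem for Potential Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the diffraction of a plane shock by a convex cornered wedge for self-similar potential flow, when the state behind the incident shock is subsonic. Chen, Feldman, Hu, and Xiang proved that there is no regular solution which is subsonic behind the diffracted shock and whose shock is nowhere tangent to a suitable direction. We remove both hypotheses. For every wedge angle and every $\gamma>1$, there is no solution without vacuum whose velocity behind the diffracted shock is Lipschitz away from the corner, even if supersonic regions and a centered expansion are allowed. More precisely, in a class of entropy solutions that may contain further shocks, the points at which the velocity is not Lipschitz accumulate at the corner. A piecewise smooth solution in this class must therefore contain a second shock, attached to the corner. The proof uses the pseudopotential as a time variable, and plays a lower bound for compression waves against a barrier estimate in the subsonic region.
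\end{abstract}

\keywords{Lighthill problem, shock diffraction, potential flow, secondary shock, transonic corner flow, mixed elliptic-hyperbolic type, free boundary problems}
\subjclass[2020]{Primary: 35M10, 35B65, 35L67, 76H05; Secondary: 35J70, 35R35, 76L05}
\maketitle

\section{Introduction}

This paper concerns the wave pattern that is produced when a plane shock passes a convex cornered wedge. This is the Lighthill problem, one of the basic two-dimensional Riemann problems of gas dynamics. The simplest candidate for its solution has only one shock: the incident shock continues as a curved diffracted shock down to the wedge, and the flow behind it is regular, except possibly at the corner. Our objective is to show that potential flow does not admit this pattern, whatever the shape of the shock and whatever the type of the equation behind it.

The equations of polytropic potential flow, for the density $\rho$ and the velocity potential $\Phi$, are
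\begin{equation}\label{euler}
\partial_t\rho+\dv_{\mathbf x}(\rho\nabla_{\mathbf x}\Phi)=0,\qquad
\partial_t\Phi+\frac12|\nabla_{\mathbf x}\Phi|^2+\frac{c^2}{\gamma-1}=\frac{c_0^2}{\gamma-1}.
\end{equation}
Here $\gamma>1$, $c=\rho^{(\gamma-1)/2}$ is the sound speed, and $c_0$ is its value in the gas at rest ahead of the shock. The gas behind the incident shock has velocity $(u_1,0)$ and sound speed $c_1$. As in \cite{CFHX}, we assume that $u_1<c_1$.

Chen, Feldman, Hu, and Xiang \cite[Theorem 2.1]{CFHX} proved that no regular self-similar solution has the following two properties: it is pseudosubsonic in the region $\Omega$ bounded by the diffracted shock, the sonic arc, and the wedge; and there is a direction, in a prescribed cone, to which the diffracted shock is nowhere tangent. This leaves open shocks of a more general shape. More importantly, it leaves open the natural way for an irrotational flow to pass a corner, which is to accelerate to the sonic speed, turn in a Prandtl--Meyer fan, and then slow down continuously.

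We exclude both possibilities. Theorem \ref{thm:sub} states that there is no subsonic solution, with no condition on the shape or the smoothness of the shock. The main theorem, Theorem \ref{thm:main}, drops the subsonicity. It applies to entropy solutions, and states that the velocity is not locally Lipschitz in any punctured neighborhood of the corner.

The proof has three parts. First, we regard the pseudopotential $\varphi$ as a time variable, and show that smoothness and subsonicity propagate in the direction of increasing $\varphi$, also along the diffracted shock, unless they are lost at the corner. Second, a count of nodal domains shows that they must be lost. Third, we show that a supersonic region cannot start at the corner without further singularities. This part rests on the comparison of two exponents. Let $y$ be the distance from the corner across the flow, and $x$ the distance along the flow. If compression waves do not break, there are nearly sonic characteristics as flat as $x\sim y^{7/5}$. On the other hand, the subsonic flow upstream does not tolerate such characteristics if they are flatter than $x\sim y^{18/13}$, and $\frac{18}{13}<\frac75$.

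The problem goes back to Lighthill \cite{Lighthill}, who solved it to first order in the turning angle; for experiments, see Skews \cite{Skews}. For the nonlinear wave system, one-shock solutions were constructed by Kim \cite{Kim} and by Chen, Deng, and Xiang \cite{CDX}. Hu \cite{Hu} proved the nonexistence of subsonic regular solutions for the reflection by an almost flat nonsymmetric wedge, and Chen, Feldman, and Xiang \cite{CFX} proved the low regularity of self-similar solutions of the isentropic Euler system, including those of the Lighthill problem. Sonic curves in self-similar potential flow are studied in \cite{CFGX}. For steady flow, Elling \cite{E1,E2} proved the nonexistence of uniformly subsonic flows past protruding corners in several geometries; our nodal domain argument is in the spirit of \cite{E2}. Steady transonic flow at a convex corner was described asymptotically by Vaglio-Laurin \cite{VL}, and the formation of a shock behind such a corner was derived from these asymptotics in the gas dynamics literature; see Shifrin \cite{Sh}. No asymptotic expansion is assumed here, and the sonic set may be arbitrary. Our estimates in \S\ref{sec:prop} are one-sided versions of the ellipticity principle of Elling and Liu \cite{EL1,EL2}; see also \cite{CF}. The equations for the wave strengths in \S\ref{sec:main} are a form of the characteristic decomposition of Li, Zhang, and Zheng \cite{LZZ}, to which we apply the blow-up argument of Lax \cite{Lax}.

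The paper is arranged as follows. In \S\ref{sec:form}, we formulate the free boundary problem, define entropy solutions, and state the results. In \S\ref{sec:prop}, we prove the propagation of subsonicity. Theorem \ref{thm:sub} is proved in \S\ref{sec:sub}, and the main theorem in \S\ref{sec:main}. Appendix \ref{app} contains the calculations behind two of the lemmas.

\section{Mathematical formulation and the main theorem}\label{sec:form}

In this section, we pass to the self-similar coordinates, describe the class of solutions, and state the theorems.

\subsection{The Lighthill problem}
Let $\sigma\in(0,\pi)$ be the angle through which the wall turns. In polar coordinates $(r,\vartheta)$ centered at the corner $\MC$, the gas occupies the sector
\[
\Lambda=\{r>0,\ -\sigma<\vartheta<\pi\}.
\]

\begin{problem}[initial-boundary value problem]
Solve \eqref{euler} in $\Lambda$ with the slip condition on $\partial\Lambda$ and with the initial data $(\rho,\Phi)=(\rho_1,u_1x_1)$ in $\{x_1<0,\,x_2>0\}$ and $(\rho,\Phi)=(\rho_0,0)$ elsewhere. The two states are connected by a shock, $\rho_1>\rho_0>0$, and $0<u_1<c_1$.
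\end{problem}

A self-similar solution has the form $\Phi=t\phi(\bxi)$, where $\bxi=(\xi,\eta)=\mathbf x/t$. From now on, $r=|\bxi|$. The velocity is $D\phi$. We write
\[
\varphi=\phi-\tfrac12r^2,\qquad \bU=D\varphi,\qquad q=|\bU|,\qquad L=\frac qc,\qquad k^2=\frac{\gamma-1}{\gamma+1}.
\]
Then \eqref{euler} becomes
\begin{equation}\label{eq}
\dv(\rho\bU)+2\rho=0,\qquad
\rho^{\gamma-1}=c^2=\frac{\gamma+1}2c_*^2-\frac{\gamma-1}2q^2,
\end{equation}
where the critical speed $c_*=c_*(\varphi)$ is given by $c_*^2=\frac{2}{\gamma+1}c_0^2-2k^2\varphi$. Where $\phi\in C^{1,1}$ and $\rho>0$, equation \eqref{eq} is equivalent to
\begin{equation}\label{nondiv}
A:D^2\phi=0\quad\text{a.e.},\qquad A=I-c^{-2}\,\bU\otimes\bU .
\end{equation}
We omit the prefix ``pseudo'' and call a point subsonic, sonic, or supersonic according to the sign of $q^2-c^2=\frac{\gamma+1}2(q^2-c_*^2)$.

\subsection{The free boundary problem}
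The two constant states have the potentials $\phi_0=0$ and $\phi_1=u_1(\xi-\xi_1)$, where $\{\xi=\xi_1\}$ is the incident shock. One has $0<\xi_1-u_1<c_1$; see \cite[Lemma 2.1]{CFHX}. Hence the incident shock meets the sonic circle $\{(\xi-u_1)^2+\eta^2=c_1^2\}$ at a point $P_1$ of the upper half-plane. Let $\Gso$ be the closed upper arc of this circle from $P_0=(u_1-c_1,0)$ to $P_1$.

The diffracted shock $\Gsh$ is a closed arc from $P_1$ to a point $P_2\ne\MC$ of the wall $\{\vartheta=-\sigma\}$, such that $\Gamma=\Gso\cup\Gsh$ is a Jordan arc which lies in $\Lambda$ except for its ends. Let $\Omega$ be the domain bounded by $\Gamma$ and the two walls, and set
\[
\Omega'=\overline\Omega\setminus(\Gamma\cup\{\MC\}).
\]

\begin{problem}[free boundary problem]\label{fbp}
Find such an arc $\Gsh$ and a function $\phi\in C(\overline\Omega)$, locally Lipschitz in $\Omega$ and with $c^2>0$ a.e., such that
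\begin{equation}\label{weak}
\int_\Omega(\rho\bU\cdot D\zeta-2\rho\zeta)=0
\end{equation}
for every Lipschitz function $\zeta$ that vanishes near $\Gamma$, and
\begin{equation}\label{dir}
\phi=\phi_1\quad\text{on }\Gso,\qquad \phi=0\quad\text{on }\Gsh .
\end{equation}
\end{problem}

By \eqref{eq}, $q$ and $\rho$ are bounded. The slip condition is contained in \eqref{weak}. A physical solution also satisfies
\begin{align}
&D\phi=(u_1,0)&&\text{on }\Gso,\label{son}\\
&\rho\,\bU\cdot\nnu=-\rho_0\,\bxi\cdot\nnu<0,\quad\rho>\rho_0&&\text{on }\Gsh,\label{rh}
\end{align}
where $\nnu$ is the exterior unit normal of $\Omega$. Conditions \eqref{rh} are the conservation of mass and the entropy condition. We list \eqref{son}--\eqref{rh} separately since they are not always needed.

To treat the walls, we glue two copies of $\overline\Omega\setminus\Gamma$ along them. The result is an oriented surface $\MM$, which is flat except for a cone point at $\MC$. The even extension of $\phi$ is a weak solution of \eqref{eq} on $\MM$, and the wall points other than $\MC$ become interior points. Local statements at such points refer to this extension. Balls are taken in $\MM$, and $B_R=B_R(\MC)$. Throughout,
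\[
m=\varphi(\MC)=\phi(\MC).
\]

\subsection{Entropy solutions}

\begin{definition}\label{def}
A solution of Problem \ref{fbp} is called an \emph{entropy solution} if:
\begin{enumerate}
\item[(a)] $\rho$ is bounded below by a positive constant;
\item[(b)] $\phi$ is locally semiconcave in $\MM\setminus\{\MC\}$, that is, $D^2\phi\le CI$ locally in the sense of distributions;
\item[(c)] each point of $\Gamma$ has a neighborhood $\mathcal N$ in which at least one of the following holds:
\begin{enumerate}
\item[(c1)] $\phi\in C^{1,1}_{\rm loc}(\Omega'\cap\mathcal N)$, and $q\le c$ there;
\item[(c2)] $\Gsh\cap\mathcal N$ is $C^1$ up to the ends of $\Gsh$, $D\phi$ is Lipschitz on $\overline\Omega\cap\mathcal N$, and \eqref{son}--\eqref{rh} hold in $\mathcal N$.
\end{enumerate}
\end{enumerate}
\end{definition}

\begin{remark}
For a piecewise $C^{1,1}$ solution, (b) says that the normal velocity decreases across each shock. This is equivalent to the increase of the density in the direction of $\bU$. Thus $\Omega$ may contain any number of entropy shocks. Under (c2), the flow behind $\Gsh$ is not assumed to be subsonic. No condition other than (a) is imposed at the corner.
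\end{remark}

Our first result contains \cite[Theorem 2.1]{CFHX} and removes its condition on the shock.

\begin{theorem}\label{thm:sub}
Problem \ref{fbp} has no solution $\phi\in C^{1,1}_{\rm loc}(\Omega')$ with $\rho>0$ and $q\le c$ in $\Omega'$.
\end{theorem}

\begin{theorem}[{\bf main theorem}]\label{thm:main}
Let $\gamma>1$, $\sigma\in(0,\pi)$, and $0<u_1<c_1$, and let $\phi$ be an entropy solution. Then:
\begin{enumerate}
\item[(i)] $\phi$ is smooth and $q<c$ near every point of $\Omega'$ at which $\varphi\le m$;
\item[(ii)] there is no $R>0$ such that $D\phi$ is locally Lipschitz in $\Omega'\cap\{r<R\}$.
\end{enumerate}
\end{theorem}

A function of class $C^{1,1}$ is semiconcave, so that (ii) has the following immediate consequence.

\begin{corollary}
Problem \ref{fbp} has no solution with a $C^1$ shock that satisfies \eqref{son}--\eqref{rh}, has $\inf\rho>0$, and has a velocity which is locally Lipschitz in $\overline\Omega\setminus\{\MC\}$. If the velocity of an entropy solution is locally Lipschitz in $\Omega'$ outside finitely many closed shock arcs, then one of these arcs contains $\MC$.
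\end{corollary}

\begin{remark}
We do not prove that entropy solutions exist, nor that the singular points in (ii) are jump points when the solution is not piecewise smooth. Supersonic flows that reach the vacuum are not treated. The case $u_1\ge c_1$ is of a different nature and is not treated either. There, for small $\sigma$, a Prandtl--Meyer fan attached to the incident state is a local solution whose velocity is locally Lipschitz away from $\MC$.
\end{remark}

\section{Propagation of subsonicity}\label{sec:prop}

Let $\phi$ be a solution of Problem \ref{fbp}. Denote by $\MG$ the set of points of $\Omega'$ near which $\phi\in C^{1,1}$ and $q\le c$, and set $\MB=\Omega'\setminus\MG$. Where $q>0$, write
\[
\bU=q\ee,\qquad \ee=(\cos\theta,\sin\theta),\qquad w=\log\frac{q}{c_*(\varphi)} ,
\]
and put $w=-\infty$ where $q=0$. The symbol $\perp$ denotes the rotation by $+\frac\pi2$. The quantities $q$, $c$, and $\rho$ are functions of $(w,\varphi)$, while $L$ depends only on $w$, with $L^2=1+(\gamma+1)w+O(w^2)$. Where $\phi\in C^{1,1}$, equation \eqref{eq} gives, for any smooth function $F(w,\varphi)$,
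\begin{equation}\label{chain}
\dv(F\bU)=\rho\,\partial_w\Big(\frac F\rho\Big)\,\bU\cdot Dw+\rho q^2\,\partial_\varphi\Big(\frac F\rho\Big)-2F .
\end{equation}
The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:w}
{\rm (i)} There are smooth functions $g,\beta,f$ of $(w,\varphi)$, with $\beta>0$ and $f>0$ at $w=0$, such that
\begin{equation}\label{wid}
A\,Dw+g\bU=(D\theta)^\perp,\qquad \dv(g\bU)=-\beta\,\bU\cdot Dw-f
\end{equation}
wherever $\phi\in C^{1,1}$ and $q,\rho>0$. In particular, in the sense of distributions,
\begin{equation}\label{weq}
\dv(A\,Dw)=\beta\,\bU\cdot Dw+f .
\end{equation}

{\rm (ii)} Suppose that {\rm (c2)} holds near $Q\in\Gsh$, and set $\ttau=\nnu^\perp$ and $U_\tau=\bU\cdot\ttau$. Then $|\bU\cdot\nnu|<c$ at $Q$. If $w(Q)=0$, there are positive Lipschitz functions $\beta_1,f_1$ such that, a.e.\ on $\Gsh$ near $Q$,
\begin{equation}\label{wbc}
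\partial_\ttau\theta+g\,\bU\cdot\nnu=\beta_1U_\tau\,\partial_\ttau w+f_1 .
\end{equation}
\end{lemma}

We first show that a subsonic flow could approach the sonic speed only with an unbounded acceleration. The point $Q$ below may be the corner.

\begin{lemma}\label{lem:barrier}
Let $Q\in\MM$ and $T=\varphi(Q)$, with $c_*(T)>0$. Suppose that all points near $Q$ at which $\varphi<T$ belong to $\MG$. Then there is $\delta>0$ such that
\[
w\le-\delta\,(T-\varphi)^{5/9}\qquad\text{near $Q$ in }\{\varphi<T\}.
\]
\end{lemma}

\begin{proof}
Fix a small $R>0$, and let $G=B_{2R}(Q)\cap\{\varphi<T\}$. Choose a smooth function $\chi\ge0$ that vanishes on $B_R(Q)$ and exceeds $\sup_G(T-\varphi)^{5/9}$ near $\partial B_{2R}(Q)$. Set
\[
\psi(\varphi)=\delta(T-\varphi)^{5/9},\qquad W=w+\psi(\varphi)-\delta\chi .
\]
It suffices to show that $M:=\sup_GW\le0$ for small $\delta$. Suppose that $M>0$. Since $w\le0$, the set $\{W\ge M/2\}$ is a compact subset of $G$. We compute on $\{W>0\}$, where $-\psi<w\le0$ and hence $w=O(\delta)$. The constants in $O(\cdot)$ depend neither on $\delta$ nor on $D^2\phi$.

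We have $A\,D\psi=\psi'(1-L^2)\bU$, so that \eqref{chain} gives
\[
\dv(A\,D\psi)=\big(\gamma+1+O(\delta)\big)|\psi'|\,\bU\cdot Dw+(1-L^2)q^2\psi''+O(\delta)|\psi'| .
\]
Likewise,
\[
\dv(A\,D\chi)=A:D^2\chi-c^{-2}q\,Dq\cdot D\chi-(\bU\cdot D\chi)\dv(c^{-2}\bU)=O(1)\cdot Dw+O(1).
\]
In both formulas, the coefficient of $Dw$ is locally Lipschitz. We combine them with \eqref{weq} and substitute $Dw=DW+|\psi'|\bU+\delta D\chi$. This yields a locally Lipschitz vector field $\bb$ such that
\begin{align*}
\dv(A\,DW)-\bb\cdot DW={}&f+\beta q^2|\psi'|+O(\delta)(1+|\psi'|)\\
&+q^2\Big(\big(\gamma+1+O(\delta)\big)(\psi')^2+(1-L^2)\psi''\Big).
\end{align*}
Now $0\le1-L^2\le(\gamma+1+O(\delta))\psi$ and $\psi\psi''=-\frac45(\psi')^2$. Hence the last line is nonnegative for small $\delta$. Since $f$, $\beta$, and $q$ have positive lower bounds, we can fix $\delta$ so that the right-hand side is at least a constant $f_0>0$.

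Test with $\Xi=(W-M+\epsilon)^+$, where $0<\epsilon<M/2$. Since $A\ge0$,
\[
f_0\int\Xi\le-\int A\,D\Xi\cdot D\Xi+\frac12\int\Xi^2\dv\bb\le C\epsilon\int\Xi ,
\]
with $C$ independent of $\epsilon$. As $\int\Xi>0$, this is impossible for small $\epsilon$.
\end{proof}

We use the following classical fact. If the essential supremum of $q$ near a point $Q\ne\MC$ is less than $c_*(\varphi(Q))$, then $\phi$ is real analytic near $Q$. Indeed, $\varphi$ is then a Lipschitz weak solution of an equation in divergence form which is analytic and uniformly elliptic on a convex set containing the values of $(\varphi,D\varphi)$; see \cite[Chapter 4]{LU} and \cite{Morrey}.

\begin{lemma}\label{lem:open}
In the situation of Lemma \ref{lem:barrier}, suppose that $Q\neq\MC$ and that $\phi$ is semiconcave near $Q$. Then $\phi$ is analytic and $q<c$ near $Q$.
\end{lemma}

\begin{proof}
Write $\bar c=c_*(T)$, and let $h>0$ be small. Let $P\in B_{h^2}(Q)$ be a point of differentiability with $q(P)\ge\bar c/2$, and let $P'=P-h\,\ee(P)$. By the Lipschitz bound and the semiconcavity,
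\[
T-Ch\le\varphi(P')\le\varphi(P)-hq(P)+Ch^2\le T-\tfrac14\bar ch .
\]
Thus $P'\in\MG$. The semiconcavity also gives $(\bU(P)-\bU(P'))\cdot\ee(P)\le Ch$. By Lemma \ref{lem:barrier},
\[
q(P)\le q(P')+Ch\le(\bar c+Ch)\exp\big(-\delta(\tfrac14\bar ch)^{5/9}\big)+Ch .
\]
For a fixed small $h$, the right-hand side is a constant less than $\bar c$. Hence the essential supremum of $q$ in $B_{h^2}(Q)$ is less than $\bar c$.
\end{proof}

The next lemma shows that the first loss of smoothness or subsonicity does not occur on $\Gamma$ either.

\begin{lemma}\label{lem:first}
Let $\phi$ be an entropy solution with $\MB\ne\emptyset$. Then $\MC\in\overline\MB$ and $\inf_\MB\varphi=m$.
\end{lemma}

\begin{proof}
The proof has two steps.

\smallskip
1. Let $T=\inf_\MB\varphi$ and $K=\overline\MB\cap\{\varphi=T\}$. This set is compact and nonempty, and it does not meet $\Omega'$ by Lemma \ref{lem:open}. Suppose that $\MC\notin K$. Then $K\subset\Gamma$. Condition (c1) cannot hold at a point of $K$, so (c2) holds there. Consequently, the points of $\MB$ near $K$ are limits of supersonic points, and $w\ge0$ on $K$.

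If $P_2\in K$, the nonzero velocity at $P_2$ is normal to the shock and tangent to the wall. Then $U_\tau=0$, and $w(P_2)<0$ by Lemma \ref{lem:w}(ii). Hence $P_2\notin K$. On $\Gso$ we have $w=0$. If $w>0$ at a point of $K$ in the interior of $\Gsh$, then $\partial_\ttau\varphi=U_\tau\ne0$ there. This gives supersonic points of $\Omega$ with $\varphi<T$, which is impossible. Therefore, $w=0$ on $K$.

The domain $\Omega$ is Lipschitz near $K$; at $P_1$, this follows from $\nnu=(1,0)$ on the shock side. As $T'\downarrow T$, the compact sets $K'=\overline\MB\cap\{\varphi\le T'\}$ shrink to $K$. For $T'$ close to $T$, they lie in a fixed neighborhood of $K$ in which $D\phi$ is Lipschitz, \eqref{wbc} holds, and $q,\beta,f,\beta_1,f_1,U_\tau^2$ have positive lower bounds. Moreover, $\sup_{K'}w\to0$.

\smallskip
2. Let $\zeta(\varphi)=((T'-\varphi)^+)^2$ and $\Xi=\zeta\min\{w^+/\epsilon,1\}$. The function $\Xi$ is Lipschitz, is supported in $K'$, and vanishes on $\Gso$. By the Stokes formula,
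\[
\int_\Omega(D\theta)^\perp\cdot D\Xi=-\int_{\partial\Omega}\Xi\,\partial_\ttau\theta .
\]
On the walls, $\partial_\ttau\theta=0$ and $\bU\cdot\nnu=0$. Hence \eqref{wid} and \eqref{wbc} give
\[
\int_\Omega\big(A\,Dw\cdot D\Xi+(\beta\,\bU\cdot Dw+f)\,\Xi\big)+\int_{\Gsh}(\beta_1U_\tau\partial_\ttau w+f_1)\,\Xi=0 .
\]
Since $A\ge-C\epsilon I$ on $\{0<w<\epsilon\}$,
\[
\frac1\epsilon\int_{\{0<w<\epsilon\}}\zeta\,A\,Dw\cdot Dw\ge-C\,|\{0<w<\epsilon\}|\longrightarrow0\qquad\text{as }\epsilon\to0 .
\]
Set $\Psi=\int_0^{w^+}(L^2-1)\,dw$, so that $0\le\Psi\le C(w^+)^2$ on $K'$, and $A\,Dw\cdot D\zeta=-\zeta'\,\bU\cdot D\Psi$ on $\{w>0\}$. We let $\epsilon\to0$, and then integrate by parts to remove the derivatives from $w^+$ and $\Psi$. The result is
\begin{align*}
&\int_{\Omega\cap\{w>0\}}\Big\{\zeta\big[f-w\dv(\beta\bU)\big]+|\zeta'|\big[\beta q^2w-\Psi\dv\bU\big]+\zeta''q^2\Psi\Big\}\\
&+\int_{\Gsh\cap\{w>0\}}\Big\{\zeta\big[f_1+w\beta\,\bU\cdot\nnu-w\,\partial_\ttau(\beta_1U_\tau)\big]+|\zeta'|\big[\beta_1U_\tau^2w+\Psi\,\bU\cdot\nnu\big]\Big\}\le0 .
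\end{align*}
For $T'$ close to $T$, all four square brackets are positive on $K'\cap\{w>0\}$, and $\zeta''\ge0$. It follows that $w\le0$ in $\{\varphi<T'\}$. Since $\phi\in C^{1,1}$ near $K'$, the set $\MB$ does not meet $\{\varphi<T'\}$. This contradicts the definition of $T$. Hence $\MC\in K$.
\end{proof}

\section{Proof of Theorem \ref{thm:sub}}\label{sec:sub}

Suppose that $\phi$ is a solution as in Theorem \ref{thm:sub}. By Lemma \ref{lem:open}, $\phi$ is analytic and $q<c$ in $\MM\setminus\{\MC\}$. By \eqref{dir}, it is not constant. The strong maximum principle then shows that
\begin{equation}\label{noext}
\text{$\phi$ has no local maximum or minimum in $\Omega'$.}
\end{equation}
We do not know yet that \eqref{nondiv} is uniformly elliptic at $\MC$. This follows from the next lemma.

\begin{lemma}\label{lem:stag}
We have $c_*(m)>0$, and $D\phi\to0$ at $\MC$. For small $R$,
\[
\omega(R):=\sup_{B_R}|D\phi|=\max_{\partial B_R}|D\phi| .
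\]
\end{lemma}

\begin{proof}
If $c_*(m)=0$, then $m>0$ and $q\le c_*=k\sqrt{2(m-\varphi)}$. Integration along rays gives $m-\varphi\le\frac12k^2r^2$, so that $\phi>m$ for small $r>0$. Since $\phi\le0$ on $\Gamma$, this contradicts \eqref{noext}. Thus $c_*(m)>0$, and $\rho$ is bounded below near $\MC$, because $c\ge c_*$.

In the frame $(\ee,\ee^\perp)$, chosen arbitrarily if $q=0$, equation \eqref{nondiv} reads $(1-L^2)\phi_{11}+\phi_{22}=0$. Hence $J:=-\det D^2\phi=\phi_{12}^2+(1-L^2)\phi_{11}^2$ satisfies
\[
|D^2\phi\,\ee^\perp|^2\le J,\qquad |A\,D^2\phi|^2\le2J .
\]
The vector field $\mathbf X=(\cof D^2\phi)\bU+D\phi$ satisfies $\dv\mathbf X=-2J$ and $|\mathbf X|\le C(\sqrt J+1)$. For a cutoff function $\zeta$ supported in a small punctured ball about $\MC$, it follows that
\[
\int\zeta^2J\le C\int(|D\zeta|^2+\zeta^2).
\]
The right-hand side stays bounded when the hole is shrunk to $\MC$. Thus $J$ is integrable near $\MC$, and $D(\rho\bU)=\rho(A\,D^2\phi-I)$ is square integrable there.

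Consequently, the oscillation of $\rho\bU$ on the arcs $\overline\Lambda\cap\{r=r_j\}$ tends to zero for some sequence $r_j\to0$. At the ends of each arc, $\rho\bU$ is tangent to two nonparallel walls. Hence $\rho\bU$, and with it $D\phi$, tends to zero uniformly on these arcs.

For a fixed unit vector $\mathbf a$, equation \eqref{nondiv} gives $|D^2\phi|\le C|D\phi_{\mathbf a}|$ locally. Therefore, $\phi_{\mathbf a}$ satisfies locally an elliptic equation with bounded coefficients and no zeroth order term. It follows that $|D\phi|$ obeys the maximum principle in $\MM\setminus\{\MC\}$. We apply it in $B_R\setminus B_{r_j}$ and let $j\to\infty$. This gives the formula for $\omega$, and then $\omega(r_j)\to0$.
\end{proof}

\begin{lemma}\label{lem:order}
There is $n$ such that $\omega(R)\ge R^n$ for all small $R$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:stag}, $A\to I$ at $\MC$. Hence $F=\phi_\xi-i\phi_\eta$ is quasiregular near $\MC$ in $\Lambda$. After a linear change of the polar angle, we may regard $F$ as a quasiregular map of an upper half-disc. It is continuous up to the diameter, and maps each half of the diameter into a line through $0$.

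We use three standard facts \cite{AIM}. A measurable coefficient of supremum norm less than $1$ is the Beltrami coefficient of a unique quasiconformal homeomorphism $\chi$ of $\mathbb C$ that fixes $0$ and $1$. Every quasiregular map with this coefficient is a holomorphic function of $\chi$. The map $\chi^{-1}$ is locally H\"older continuous.

Extend the Beltrami coefficient of $F$ by reflection to the disc, and by zero to $\mathbb C$. By the uniqueness, $\chi$ commutes with the conjugation. We have $F=H\circ\chi$, where $H\not\equiv0$ is holomorphic in an upper half-neighborhood of $0$. For suitable $a\in\mathbb R$ and $b\in[0,1)$, the function $e^{ia}\zeta^bH(\zeta)$ is continuous and real on the real axis. By the Schwarz reflection principle, it is holomorphic near $0$, and so it vanishes there to finite order. The H\"older continuity of $\chi^{-1}$ now gives the claim.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:sub}]
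By Lemma \ref{lem:order}, there are $R_j\to0$ with $\omega(R_j/2)\ge2^{-n-1}\omega(R_j)$. The functions
\[
\phi^{(j)}(\bxi)=\frac{\phi(R_j\bxi)-m}{R_j\,\omega(R_j)}
\]
vanish at $\MC$ and satisfy $|D\phi^{(j)}|\le1$ in $B_1$. They solve equations whose coefficients tend uniformly to those of the Laplacian. By the interior $W^{2,p}$ estimates \cite[Theorem 9.11]{GT}, a subsequence converges uniformly in $B_1$, and in $C^1_{\rm loc}(B_1\setminus\{\MC\})$, to a harmonic function $\phi^{(\infty)}$ with the Neumann condition on the walls. By Lemma \ref{lem:stag}, $\max_{\partial B_{1/2}}|D\phi^{(\infty)}|\ge2^{-n-1}$. Hence
\[
\phi^{(\infty)}=\sum_{i\ge i_0}a_i\,r^{\frac{i\pi}{\pi+\sigma}}\cos\frac{i\pi(\vartheta+\sigma)}{\pi+\sigma},\qquad a_{i_0}\ne0 .
\]
Since $|\phi^{(\infty)}|\le r$ and $\sigma>0$, we have $i_0\ge2$. Thus there are $r_1\in(0,1)$ and three rays in $\Lambda$ on which $\phi^{(\infty)}$ has alternating strict signs for $0<r\le r_1$.

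Choose $\epsilon\in(0,r_1)$ smaller than the three values of $|\phi^{(\infty)}|$ at $r=r_1$. For a large $j$, the function $\phi^{(j)}$ has the same signs on the three segments $\{\epsilon\le r\le r_1\}$, and $|\phi^{(j)}|>\epsilon$ at their outer ends. We now regard $\phi^{(j)}$ as a function on the whole of $\overline\Omega/R_j$. By \eqref{noext}, the component of $\{|\phi^{(j)}|>\epsilon\}$ that contains an outer end reaches $\Gamma/R_j$. It does not meet $\{r\le\epsilon\}$, where $|\phi^{(j)}|\le\epsilon$.

We obtain three paths in the closed topological disc $(\overline\Omega/R_j)\setminus\{r<\epsilon\}$, from the arc $\{r=\epsilon\}$ to $\Gamma/R_j$, on which $\phi^{(j)}$ has alternating signs. The middle path is disjoint from the other two, so that its endpoint lies between theirs. Hence $\phi-m$ changes sign at least twice along $\Gamma$. But $\phi$ is nondecreasing along $\Gamma$ from $P_0$ to $P_2$, by \eqref{dir}. This is a contradiction.
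\end{proof}

\section{Proof of the main theorem --- Theorem \ref{thm:main}}\label{sec:main}

In the lemmas of this section, $\phi$ is a solution with $\inf\rho>0$ that satisfies, for some $R>0$,
\begin{equation}\label{H}
\phi\in C^{1,1}_{\rm loc}(B_{2R}\setminus\{\MC\}),\qquad q<c\quad\text{in }(B_{2R}\setminus\{\MC\})\cap\{\varphi\le m\}.
\end{equation}
Our goal is to show that $q\le c$ near $\MC$. We may decrease $R$ so that
\begin{equation}\label{small}
R\sup\rho<\inf(\rho c).
\end{equation}
Set $s=\varphi-m$ and $\MS=(B_{2R}\setminus\{\MC\})\cap\{q>c\}$. Then $s>0$ in $\MS$. By compactness, there is $s_0>0$ such that $q<c$ on $\partial B_R\cap\{s\le s_0\}$. Let
\[
\MS_0=\MS\cap B_R\cap\{s<s_0\}.
\]

In $\MS$, define $z=\sqrt{q^2-c^2}$, the Mach angle $\mu=\arcsin(c/q)$, and the locally Lipschitz unit vector fields
\[
\bt_\pm=\cos\mu\,\ee\pm\sin\mu\,\ee^\perp,\qquad\bn_\pm=\sin\mu\,\ee\mp\cos\mu\,\ee^\perp .
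\]
The $C_\pm$ characteristics are the maximal integral curves of $\bt_\pm$ in $\MS$. With $\partial_\pm=\bt_\pm\cdot D$, we have $\partial_\pm s=z$. Hence a characteristic followed backward from $\MS_0$ stays in $\MS_0$. If its backward length is finite, it starts at a sonic point or at $\MC$.

The matrices $\bn_\pm\otimes\bn_\pm$ span the symmetric matrices orthogonal to $A$. Thus \eqref{nondiv} means that
\begin{equation}\label{dec}
D^2\phi=\alpha_+\,\bn_+\otimes\bn_++\alpha_-\,\bn_-\otimes\bn_-,\qquad\text{so that}\quad
\partial_\pm D\phi=\alpha_\mp\sin2\mu\;\bn_\mp ,
\end{equation}
with $\alpha_\pm\in L^\infty_{\rm loc}(\MS)$. Positive values of $\alpha_\pm$ describe expansion waves, and negative values describe compression waves. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:ric}
Almost everywhere in $\MS$,
\begin{equation}\label{zeq}
\partial_\pm z=(\gamma+1)\alpha_\mp\sin^2\mu-1,\qquad|\partial_\pm\bt_\pm|\le C|\alpha_\mp| .
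\end{equation}
There are smooth functions $F$ and $d$ of $z/c>0$, with $C^{-1}z^{3/2}\le F\le Cz^{3/2}$ and $d=\frac12+O(z^2)$, such that $Y_\pm=F\alpha_\pm$ satisfies, in the sense of distributions,
\begin{equation}\label{ric}
z\,\partial_\pm Y_\pm=-Y_\pm\Big(d+\frac{\gamma+1}{2F}\,Y_\pm\Big).
\end{equation}
\end{lemma}

The flows of $\bt_\pm$ are locally bi-Lipschitz. We cover $\MS$ by countably many flow boxes and apply the Fubini theorem. Then almost every point lies on a characteristic of each family along which $Y_\pm$, after a change on a null set, is locally Lipschitz and satisfies \eqref{ric}. We consider only such characteristics. By discarding further null sets, we also arrange that each relation which holds a.e.\ in an open set holds a.e.\ along them. By \eqref{ric}, $\alpha_\pm$ has a constant sign along a $C_\pm$ characteristic. If it is positive, we call the part of the characteristic in $\MS_0$ \emph{expansive}.

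\begin{lemma}\label{lem:waves}
Every expansive characteristic has finite backward length and starts at $\MC$. Moreover,
\begin{equation}\label{lower}
\partial_\pm z^{5/2}\ge-C\qquad\text{a.e.\ in }\MS_0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dec}, $|Y_\pm|\le Cz^{1/2}|D^2\phi|$. Hence $Y_\pm\to0$ along a characteristic that approaches a sonic point of $B_{2R}\setminus\{\MC\}$. Where $Y_\pm\ne0$, the function $X=1/Y_\pm$ satisfies
\[
z\,\partial_\pm X=d\,X+\frac{\gamma+1}{2F}.
\]

Suppose that $X>0$. Since $d\ge-Cz^2$, and $zF$ is bounded, $\partial_\pm(e^{Cs}X)$ has a positive lower bound. Therefore, the backward length is finite, and $X$ stays bounded in the backward direction. The characteristic cannot start at a sonic point, and so it starts at $\MC$.

Suppose that $X<0$. There are $X_0,\delta>0$ such that $\partial_\pm|X|\le-\delta$ whenever $|X|\le X_0$. We may assume that $X_0<\delta R$. If $|X|\le X_0$ at a point of $\MS_0$, then the forward characteristic from this point has length less than $R$, and $|Y_\pm|\ge1/X_0$ on it. Its endpoint lies in $B_{2R}\cap\{s>0\}$, so it is a sonic point other than $\MC$. This is impossible. We conclude that $Y_\pm\ge-1/X_0$, that is, $\alpha_\pm\ge-Cz^{-3/2}$ in $\MS_0$. Now \eqref{lower} follows from \eqref{zeq}.
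\end{proof}

\begin{lemma}\label{lem:lens}
{\rm (i)} The two characteristics through a point of $\MS_0$ cannot both have finite backward length and start at $\MC$.

{\rm (ii)} Along an expansive $C_\pm$ characteristic, $\alpha_\mp\le0$ and $\partial_\pm z\le-1$.

{\rm (iii)} $zr\le s$ in $\MS_0$.
\end{lemma}

\begin{proof}
(i) Otherwise, follow the two curves backward to their next common point, which may be $\MC$. They bound a Jordan domain $G\subset B_R$. We have $\bU\cdot\bn_\pm=c$, where $\bn_+$ points to the right of $\bt_+$, and $\bn_-$ to the left of $\bt_-$. Hence the mass flux has the same sign on the whole of $\partial G$. Since $\rho\bU$ is bounded, the point $\MC$ does not contribute to the divergence theorem, and \eqref{eq} gives
\[
\int_{\partial G}\rho c=2\int_G\rho\le\sup\rho\int_{\partial G}\bxi\cdot\nnu\le R\sup\rho\;|\partial G| .
\]
This contradicts \eqref{small}.

(ii) By (i) and Lemma \ref{lem:waves}, $\min\{\alpha_+,\alpha_-\}\le0$ a.e.\ in $\MS_0$. It remains to use \eqref{zeq}.

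(iii) Along an expansive characteristic, $z$ decreases and $s$ is the integral of $z$ from $\MC$, so that $s\ge zr$. Hence $\alpha_\pm\le0$ a.e.\ in the open set $\MS_0\cap\{zr>s\}$, and $\partial_+(zr-s)\le0$ there. If this set is nonempty, then $zr-s$ has a positive lower bound along a backward $C_+$ characteristic. This curve stays in a compact subset of $\MS$, and so it has infinite length. Then $s\to-\infty$ along it, which is absurd.
\end{proof}

By (ii), $z$ has a positive limit at $\MC$ along each expansive characteristic. We call this limit its \emph{initial value}.

\begin{lemma}\label{lem:weakchar}
If $\MS_0\ne\emptyset$, there are expansive characteristics with arbitrarily small initial values.
\end{lemma}

\begin{proof}
There is at least one expansive characteristic. Otherwise, $\alpha_\pm\le0$ a.e.\ in $\MS_0$, and $z$ increases backward along both characteristics through almost every point. Both then have finite backward length and start at $\MC$, contrary to Lemma \ref{lem:lens}(i). Hence there is $z_0>0$ such that every small circle $\partial B_r$ contains a point with $z\ge z_0$.

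Every small circle also contains a point with $s\le0$, which is subsonic. Indeed, if $s\ge s_1>0$ on $\partial B_r$, we take $\zeta=(s_1-s)^+$ in $B_r$ and $\zeta=0$ outside. Then the left-hand side of \eqref{weak} is negative.

By continuity, for each small $\epsilon>0$, the open set $\MS_0\cap\{\epsilon<z<2\epsilon,\ s<\epsilon^4\}$ is therefore nonempty. Let $P$ be a point of it that lies on a characteristic of each family. Suppose that no expansive characteristic meets
\[
\mathcal O=\MS_0\cap\{\epsilon<z<3\epsilon,\ s<\epsilon^4\}.
\]
As long as a backward characteristic from $P$ stays in $\mathcal O$, the function $z$ increases along it, and its length is at most $\epsilon^3$. By \eqref{lower}, $z^{5/2}$ increases by at most $C\epsilon^3=o(\epsilon^{5/2})$. Thus both backward characteristics from $P$ stay in $\mathcal O$ and reach $\MC$. This again contradicts Lemma \ref{lem:lens}(i).

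Hence an expansive characteristic meets $\mathcal O$. The same estimate shows that its initial value is less than $4\epsilon$.
\end{proof}

We now come to the key step, in which such a characteristic is compared with the subsonic flow in front of it.

\begin{lemma}\label{lem:key}
The set $\MS_0$ is empty. In particular, $q\le c$ near $\MC$.
\end{lemma}

\begin{proof}
Suppose not. Let $\Sigma$ be an expansive characteristic with initial value $\epsilon$, where $\epsilon\to0$ along a sequence given by Lemma \ref{lem:weakchar}. The symbols $O$ and $o$ refer to this limit and are uniform. The reflection of $\MM$ exchanges the two families, so we may assume that $\Sigma$ is a $C_+$ characteristic. We argue in three steps.

\smallskip
1. By \eqref{lower} and Lemma \ref{lem:lens}(ii), we have $\epsilon/2\le z\le\epsilon$ on the initial arc of $\Sigma$ of length $3\ell$, where $\ell=\delta_0\epsilon^{5/2}$ and $\delta_0>0$ is fixed. On this arc, $0<s\le3\epsilon\ell$. Since $\alpha_-\le0$, \eqref{zeq} gives $\int|\alpha_-|\le C\epsilon$ along the arc, and the direction $\bt_+$ varies by $O(\epsilon)$.

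Let $P$ be the point of $\Sigma$ at arc length $2\ell$. Then $r(P)=(2+o(1))\ell$, and $B_\ell(P)$ is a Euclidean disc. On the arc,
\[
\bt_+=\ee^\perp(P)+O(\epsilon),\qquad\bn_-=\ee(P)+O(\epsilon),\qquad\sin2\mu=O(\epsilon).
\]
Therefore, by \eqref{dec},
\begin{equation}\label{var}
\big(D\phi-D\phi(P)\big)\cdot\ee(P)=O(\epsilon^2),\qquad\big(D\phi-D\phi(P)\big)\cdot\ee^\perp(P)=O(\epsilon^3).
\end{equation}

Set $\lambda=\ell^{5/13}$. Since $\epsilon=O(\lambda^{26/25})$,
\begin{equation}\label{scales}
\epsilon=o(\lambda),\qquad\ell=o(\lambda^2),\qquad(\lambda\ell)^{5/9}=\lambda^2 .
\end{equation}
Define coordinates $(x,y)$ and a function $u$ by
\[
\bxi=P+\lambda\ell x\,\ee(P)+\ell y\,\ee^\perp(P),\qquad
\phi=\phi(P)+D\phi(P)\cdot(\bxi-P)+\lambda^3\ell\,u(x,y).
\]
Over $|y|\le\frac12$, the arc is a graph $x=h(y)$, with $h(0)=0$ and $h'=O(\epsilon/\lambda)$. By \eqref{var}--\eqref{scales},
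\begin{equation}\label{cauchy}
h=o(1),\qquad\text{and}\qquad u=o(1),\quad Du=o(1)\quad\text{on }\{x=h(y)\}.
\end{equation}
We work in the region upstream of $\Sigma$,
\[
\mathcal R=\{-1\le x\le h(y),\ |y|\le\tfrac12\}.
\]
There $r\ge\ell$. Also $|s|\le C\lambda\ell$, since each point of $\mathcal R$ is within distance $2\lambda\ell$ of the arc. With $\bar c=c_*(m)$, it follows that $c_*=\bar c+o(\lambda^2)$ in $\mathcal R$, and that $q(P)=\bar c+o(\lambda^2)$. The definition of $u$ now gives
\begin{equation}\label{resc}
U_1=\bar c+\lambda^2u_x+o(\lambda^2),\qquad U_2=\lambda^3u_y+o(\lambda^2),\qquad
s=\lambda\ell\big(\bar cx+\lambda^2u+o(1)\big),
\end{equation}
where $(U_1,U_2)$ are the components of $\bU$ in the frame $(\ee(P),\ee^\perp(P))$.

\smallskip
2. We claim that, for some $a>0$ independent of $\epsilon$,
\begin{equation}\label{growth}
u\ge2a|x|^{14/9}-o(1)\qquad\text{in }\mathcal R .
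\end{equation}
Consider a point of $\mathcal R$ at which $u\le1$, so that $s\le\lambda\ell(\bar cx+o(1))$. If $s<0$, then Lemma \ref{lem:barrier} with $Q=\MC$, together with \eqref{scales}, gives
\begin{equation}\label{wupper}
w\le-\lambda^2\big(\delta_1|x|^{5/9}-o(1)\big)
\end{equation}
with a fixed $\delta_1>0$. If $s\ge0$, then $x=o(1)$ and $s=o(\lambda\ell)$. In this case, either $w\le0$, or $z\le s/r=o(\lambda)$ by Lemma \ref{lem:lens}(iii). Hence $w\le o(\lambda^2)$, and \eqref{wupper} holds again. Since $U_1\le q=c_*e^w$, we obtain
\[
u_x\le-\bar c\,\delta_1|x|^{5/9}+o(1)\qquad\text{in }\mathcal R\cap\{u\le1\}.
\]
Starting at a point with $u<1$, we integrate this inequality to the right until we reach $\Sigma$ or a point with $u=1$. By \eqref{cauchy}, the result is $u\ge\min\{1,\frac9{14}\bar c\,\delta_1|x|^{14/9}\}-o(1)$. This proves \eqref{growth}.

\smallskip
3. For a small $\delta>0$, let
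\[
b=-\delta x+ax^2-\frac{a\delta}{\bar c}\,y^2 .
\]
By \eqref{growth},
\[
u-b\ge a|x|^{14/9}-\delta|x|+\frac{a\delta}{\bar c}\,y^2-o(1)\qquad\text{in }\mathcal R .
\]
Since $a|x|^{14/9}-\delta|x|\ge-C\delta^{14/5}$, we can fix $\delta$ so that, for all small $\epsilon$, we have $u-b>0$ on the sides $\{x=-1\}$ and $\{|y|=\frac12\}$. At $P$, we have $u-b=0$. On $\Sigma$, \eqref{cauchy} gives $(u-b)_x=\delta+o(1)>0$. Therefore, $u-b$ attains its minimum over $\mathcal R$ at an interior point.

At this point, $Du=Db$ is bounded, and $u_x\le-\delta+o(1)$. By \eqref{resc},
\[
c^2-q^2=\frac{\gamma+1}2(c_*^2-q^2)=-(\gamma+1)\bar c\,\lambda^2u_x+o(\lambda^2)>0 .
\]
The point is subsonic, so that $u$ is smooth near it. Equation \eqref{nondiv} there takes the form $a_{11}u_{xx}+2a_{12}u_{xy}+a_{22}u_{yy}=0$, with a positive definite matrix $(a_{ij})$ whose diagonal entries are
\[
a_{11}=\frac{c^2-U_1^2}{\lambda^2}\ge(\gamma+1)\bar c\,\delta-o(1),\qquad a_{22}=c^2-U_2^2=\bar c^2+o(1).
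\]
Since $D^2u\ge D^2b$ at the minimum point,
\[
0\ge a_{11}b_{xx}+a_{22}b_{yy}\ge2a\gamma\,\bar c\,\delta-o(1).
\]
This is a contradiction for small $\epsilon$.
\end{proof}

The main theorem now follows by combining the three parts of the argument.

\begin{proof}[\bf Proof of the main theorem --- Theorem \ref{thm:main}]
By Theorem \ref{thm:sub}, $\MB\ne\emptyset$. By Lemma \ref{lem:first}, $\MC\in\overline\MB$, and every point of $\Omega'$ with $\varphi<m$ belongs to $\MG$. Hence Lemma \ref{lem:open} applies at every point of $\Omega'$ with $\varphi\le m$. This proves (i).

If (ii) fails, then \eqref{H} holds for some $R>0$, by (i). Lemma \ref{lem:key} shows that a punctured neighborhood of $\MC$ lies in $\MG$. This contradicts $\MC\in\overline\MB$.
\end{proof}

\appendix
\section{Derivation of the identities}\label{app}

In this appendix, we carry out the calculations for Lemmas \ref{lem:w} and \ref{lem:ric}. They require only the $C^{1,1}$ regularity of $\phi$.

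\begin{proof}[Proof of Lemma \ref{lem:w}]
(i) Denote the derivatives in the directions $\ee$ and $\ee^\perp$ by the indices $1$ and $2$. From $D\bU=D^2\phi-I$, we have
\[
q_1=\phi_{11}-1,\qquad q_2=q\theta_1,\qquad q\theta_2=\phi_{22}-1 .
\]
Moreover, $Dw=Dq/q+k^2c_*^{-2}\bU$ and $(1-L^2)\phi_{11}=-\phi_{22}$. These relations give
\[
A\,Dw=\theta_1\ee^\perp-\theta_2\ee-g\bU,\qquad g=\frac{2-L^2}{q^2}-\frac{k^2(1-L^2)}{c_*^2},
\]
which is the first identity in \eqref{wid}. The second one is \eqref{chain} with $F=g$. At $w=0$,
\[
g=c_*^{-2},\qquad\partial_wg=-4c_*^{-2},\qquad\partial_w\log\rho=-1,\qquad\partial_\varphi\log\frac g\rho=\frac{2\gamma}{(\gamma+1)c_*^2}.
\]
Hence $\beta=3c_*^{-2}$ and $f=\frac2{\gamma+1}c_*^{-2}$ there.

(ii) Since $\phi=0$ on $\Gsh$, we can write
\[
D\phi=V\nnu,\qquad\bxi=a\nnu+b\ttau,\qquad\bU=-N\nnu-b\ttau,\qquad N=a-V .
\]
By \eqref{rh} and \eqref{eq}, $0<N<a$, and
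\begin{equation}\label{jump}
\rho N=\rho_0a,\qquad\frac{c^2}{\gamma-1}+\frac{N^2}2=\frac{c_0^2}{\gamma-1}+\frac{a^2}2 .
\end{equation}
The function $\varrho\mapsto\frac{\varrho^{\gamma-1}}{\gamma-1}+\frac{(\rho_0a)^2}{2\varrho^2}$ has a single critical point, which is a minimum, and it takes the same value at $\rho_0$ and at $\rho>\rho_0$. Its derivative at $\rho$ is therefore positive, which means that $N<c$.

The normal $\nnu=D\phi/|D\phi|$ is Lipschitz. Write $\partial_\ttau\nnu=\kappa\ttau$, so that $\partial_\ttau a=\kappa b$. Differentiating \eqref{jump}, we find
\[
\partial_\ttau V=E\kappa b,\qquad E=\frac{V(N+c^2/a)}{c^2-N^2}>0 .
\]
Thus $\partial_\ttau\bU=\kappa(Eb\,\nnu+V\ttau)-\ttau$, and
\[
q^2\partial_\ttau\theta=\kappa(Eb^2-VN)+N,\qquad q^2\partial_\ttau w=-\kappa b(EN+V)+b(1-k^2e^{2w}).
\]
At $Q$, we have $b^2=c^2-N^2>0$. Eliminating $\kappa$ and using $U_\tau=-b$, we obtain \eqref{wbc} with
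\[
\beta_1=\frac{Eb^2-VN}{b^2(EN+V)},\qquad f_1=\frac{\beta_1b^2(1-k^2e^{2w})}{q^2}+N\Big(\frac1{q^2}-g\Big).
\]
At $Q$, we have $Eb^2-VN=Vc^2/a>0$ and $g=q^{-2}$. Hence both functions are positive near $Q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ric}]
We use the relations $\bU\cdot\bn_\pm=c$, $\bU\cdot\bt_\pm=z$, $\bn_\pm\cdot\bt_\mp=\sin2\mu=2cz/q^2$, and $\bn_+\cdot\bn_-=-\cos2\mu$. By \eqref{eq} and \eqref{dec},
\[
Dc=-\frac{\gamma-1}2(\alpha_+\bn_++\alpha_-\bn_-),\qquad z\,Dz=\frac{\gamma+1}2\,c\,(\alpha_+\bn_++\alpha_-\bn_-)-\bU .
\]
Set $H=\cos2\mu-\frac{\gamma-1}2$. Differentiation of $\bU\cdot\bn_\pm=c$ in a direction $\mathbf a$ gives
\begin{equation}\label{dt}
z\,\partial_{\mathbf a}\bt_\pm=-\Big(\big(1-\tfrac{\gamma+1}2\alpha_\pm\big)\,\bn_\pm\cdot\mathbf a+H\alpha_\mp\,\bn_\mp\cdot\mathbf a\Big)\bn_\pm .
\end{equation}
These formulas imply \eqref{zeq}.

By symmetry, it suffices to prove \eqref{ric} for the upper sign. The matrix
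\[
\cof D^2\phi=\alpha_+\,\bt_+\otimes\bt_++\alpha_-\,\bt_-\otimes\bt_-
\]
is divergence free in the sense of distributions. We apply it to the locally Lipschitz field $\mathbf X=\bn_-/\sin2\mu$, which satisfies $\mathbf X\cdot\bt_+=1$ and $\mathbf X\cdot\bt_-=0$. By \eqref{dt},
\[
\dv(\alpha_+\bt_+)=\cof D^2\phi:D\mathbf X=-\sum_\pm\alpha_\pm\,\mathbf X\cdot\partial_\pm\bt_\pm=\frac{H(1-\cos2\mu)}z\,\alpha_+\alpha_- .
\]
Formula \eqref{dt} also gives $z\dv\bt_+=\frac{\gamma+1}2\alpha_+-1+H\alpha_-\cos2\mu$. Hence $\partial_+\alpha_+:=\dv(\alpha_+\bt_+)-\alpha_+\dv\bt_+$ satisfies
\begin{equation}\label{aeq}
z\,\partial_+\alpha_+=\alpha_+\Big(1-\frac{\gamma+1}2\alpha_+-H(2\cos2\mu-1)\alpha_-\Big).
\end{equation}

It remains to remove $\alpha_-$. The quantity $Z=z/c=\cot\mu$ is bounded, since $\inf\rho>0$, and it satisfies $c\,\partial_+Z=(\gamma-\cos2\mu)\alpha_--1$. Since $\cos2\mu=(Z^2-1)/(Z^2+1)$,
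\[
n(Z):=\frac{H(2\cos2\mu-1)}{\gamma-\cos2\mu}=\frac32+O(Z^2).
\]
Define
\[
F=Z^{3/2}\exp\int_0^Z\Big(n(Z')-\frac32\Big)\frac{dZ'}{Z'},\qquad d=n-1 .
\]
Then $z\,\partial_+\log F=H(2\cos2\mu-1)\alpha_--n$. Together with \eqref{aeq}, this gives \eqref{ric}.
\end{proof}

\end{document}
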